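\documentclass[aps,pra,amsmath,amssymb]{revtex4}

\begin{document}

\title{Stable two-dimensional vector states with arbitrarily high topological charges in attractive Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soliton-vortex and vortex-vortex pairs with topological charges $(m_1,m_2)$ are studied analytically in a harmonically trapped two-dimensional binary condensate with attractive intracomponent interaction. Numerical studies of this model have reported stable pairs only with charges $0$ and $\pm1$. We prove that, for every $m\ge1$, each of the pairs $(0,m)$, $(\pm1,m)$, $(m,-m)$ and $(m,m)$ is linearly stable in an open region of parameters. If the components repel each other, the pairs $(0,m)$ with a weak vortex component are also nonlinearly stable, for any subcritical number of atoms in the soliton. Near the linear limit we find, for all $m$, the exact ratio of atom numbers at which nonlinear stability gives way to the snake-type instability.
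\end{abstract}

\maketitle

\section{Introduction}

Vortices in attractive Bose-Einstein condensates (BECs) tend to split into fragments which then collapse. In a scalar condensate a harmonic trap stabilizes the single-charged vortex with a small number of atoms, while vortices of higher charge have been found unstable \cite{Saito,Mihalache}. Binary mixtures offer more freedom, since the intercomponent interaction can be tuned \cite{Thalhammer,Papp} and each component carries its own charge.

Yakimenko, Zaliznyak and Lashkin \cite{YZL} computed two-dimensional (2D) vector states $(m_1,m_2)$ of a self-attractive mixture. They found a stability region for the pair $(0,1)$ and none for $(0,2)$, $(-1,1)$ and $(-2,2)$, and concluded that only $(0,1)$ can be stable. Brtka, Gammal and Malomed \cite{Brtka} later found numerically that the hidden-vorticity pair $(1,-1)$ can be stable too; see the review \cite{Malomed}. Rigorous work on attractive condensates has dealt mainly with vortex-free states \cite{Gao,Bai}.

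More is known for self-repulsive mixtures. There, numerical studies of composite vortices show, in particular, that a filled core can stabilize a multiply charged vortex \cite{Ishino,Kuop15,Kuop19,Patrick}. The analytical works closest to the present one are those of Skryabin \cite{Skryabin} and of Hoashi, Nakamura and Yamanaka \cite{Hoashi}. Working to first order in the interaction, the former obtained the instability condition for the pair $(0,1)$, and the latter obtained the instability intervals of individual co- and counter-rotating pairs. At this order the overall sign of the interaction is immaterial. The reduced matrices used below are thus of the same kind as theirs, and we claim no novelty for first-order spectra at low charges.

Our purpose is to prove stability for all charges in the full Gross-Pitaevskii (GP) equations. We show that $(0,m)$ and $(\pm1,m)$ have stability regions for either sign of the intercomponent interaction, and that $(m,-m)$ and $(m,m)$ have them for suitable repulsion. In particular, all three pairs described as always unstable in Ref.~\cite{YZL} can be stable at the repulsive coupling used there. For repelling components we also prove nonlinear stability of $(0,m)$, without assuming that the soliton is weak, and find its exact boundary near the linear limit.

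Section~\ref{sec2} describes the model. Section~\ref{sec3} develops the stability analysis and applies it to intercomponent attraction, and Sec.~\ref{sec4} treats repulsion. The results are summarized in Sec.~\ref{sec5}.

\section{Basic equations}
\label{sec2}

We use the dimensionless GP equations of Ref.~\cite{YZL},
\begin{equation}\label{GP}
i\partial_t\Psi_j=\left(H-|\Psi_j|^2-B|\Psi_{j'}|^2\right)\Psi_j,\qquad H=-\nabla^2+r^2,
\end{equation}
where $j=1,2$ and $j'=3-j$. The coupling $B=B_{12}$ is positive for intercomponent attraction; the computations of Ref.~\cite{YZL} were made at $B=\pm1/2$. Scalar products and integrals without limits are taken over the plane. Equations (\ref{GP}) are locally well posed in the space $\Sigma$ with norm $\|\Psi\|_\Sigma^2=\sum_j\langle\Psi_j,H\Psi_j\rangle$, and a solution exists as long as this norm is bounded \cite{Cazenave}. The numbers of atoms $N_j=\int|\Psi_j|^2$, the angular momentum $L_z=\sum_j\langle\Psi_j,-i\partial_\varphi\Psi_j\rangle$ and the energy
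\begin{equation}
E=\|\Psi\|_\Sigma^2-\int\left(\tfrac12|\Psi_1|^4+\tfrac12|\Psi_2|^4+B|\Psi_1|^2|\Psi_2|^2\right)
\end{equation}
are conserved.

The radial operator $H_l=-\partial_r^2-r^{-1}\partial_r+l^2/r^2+r^2$ has eigenvalues $2(2n+|l|+1)$ and normalized eigenfunctions $R_{n,l}\propto r^{|l|}L_n^{|l|}(r^2)e^{-r^2/2}$, where $L_n^{|l|}$ is a Laguerre polynomial. We write $R_l=R_{0,l}$. For nonnegative integers with $a+b=c+d$,
\begin{equation}\label{J}
2\pi\int R_aR_bR_cR_d=\sqrt{J_{a,b}J_{c,d}},\qquad J_{a,b}=2^{-a-b}\binom{a+b}{a}.
\end{equation}
Since $J_{m,l+1}/J_{m,l}=(m+l+1)/(2l+2)$, we have $J_{m,l}\le J_{m,m}$. Also $J_{m+l,m-l}\le J_{m,m}$, and $J_{a,b}\le1/2$ if $a+b\ge1$.

We need the following facts about the scalar soliton (Ref.~\cite{Bai}, Theorems 1.1 and 1.2, Propositions 2.2 and 3.1, and Eq.~(4.1)). Let $N_c\approx11.7$ be the norm of the Townes soliton. For each $0<N_1<N_c$ there is exactly one solution $(\psi,\mu)$ of
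\begin{equation}\label{sol}
H\psi-\psi^3=\mu\psi,\qquad \psi>0,\qquad \int\psi^2=N_1 .
\end{equation}
It is smooth, radial and strictly decreasing, with Gaussian decay, and $dN_1/d\mu<0$. The operator $H_0-\mu-3\psi^2$ has one negative eigenvalue and no kernel. By the Vakhitov-Kolokolov argument \cite{Weinstein,GSS}, this operator is then strictly positive on functions orthogonal to $\psi$.

\section{Attractive intercomponent interaction}
\label{sec3}

The first two subsections apply to either sign of $B$.

\subsection{Stationary pairs}

A pair $(m_1,m_2)$ is a solution $\Psi_j=\psi_j(r)e^{-i\mu_jt+im_j\varphi}$ with nodeless profiles. Writing $\psi_j=\sqrt{N_j}f_j$, we have
\begin{equation}\label{stat}
(H_{m_j}-P_j-\mu_j)f_j=0,\qquad \int f_j^2=1,\qquad P_j=\psi_j^2+B\psi_{j'}^2 .
\end{equation}
Two limiting solutions are known. In the \emph{linear limit}, $N_1=N_2=0$ and $f_j=R_{m_j}$. In the \emph{soliton limit}, $m_1=0$, $N_2=0$, $\psi_1=\psi$, and $f_2$ is the ground state of $H_{m_2}-B\psi^2$. Introduce
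\[
\mathcal L_-=\mathrm{diag}(H_{m_j}-P_j-\mu_j),\qquad
\mathcal L_+=\mathcal L_--2\begin{pmatrix}\psi_1^2&B\psi_1\psi_2\\ B\psi_1\psi_2&\psi_2^2\end{pmatrix}.
\]
In both limits $\mathcal L_-\ge0$, and
\begin{equation}\label{Lpm}
\mathcal L_\pm>0\quad\text{on vectors $(s_1,s_2)$ with }s_j\perp f_j .
\end{equation}
The derivative of Eqs.~(\ref{stat}) with respect to $(f_j,\mu_j)$ is block triangular there, and its diagonal blocks are invertible by (\ref{Lpm}). We apply the implicit function theorem in the domain of $H$, which is embedded in $L^\infty$. It continues each limiting solution to a family analytic in $(B,N_1,N_2)$. Close to the limit $\mu_j$ remains the lowest eigenvalue of $H_{m_j}-P_j$, so $f_j$ is nodeless and $\mathcal L_-\ge0$, and (\ref{Lpm}) persists. All pairs below belong to these families.

The shape of the profiles can be controlled by comparison with a Gaussian. Let $f$ be a positive decaying solution of $(H_m+V-\mu)f=0$ with $m\ge0$, and define $p(r)$ by $f'/f=m/r-rp$. For $G=r^me^{-cr^2/2}$ with $c>0$, the Wronskian $w=r(fG'-Gf')$ vanishes at $0$ and $\infty$, and
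\begin{equation}\label{W}
w=r^2fG\,(p-c),\qquad w'=-rfGZ,\qquad Z=(1-c^2)r^2+V-\mu+2c(m+1).
\end{equation}

\medskip\noindent\textbf{Lemma 1.} \emph{Let $D=-r^{-1}d/dr$. The soliton satisfies $D\psi>\psi$ and $D^2\psi>\psi$ for $r>0$. In particular, $\psi^2$ is a strictly convex function of $r^2$.}

\smallskip\noindent\emph{Proof.} Take $m=0$, $c=1$ and $V=-\psi^2$ in (\ref{W}). Then $Z$ is increasing, so $w$ first increases and then decreases. Hence $w>0$ and $D\psi/\psi=p>1$.

For the second inequality we sharpen the argument by which $D^2\psi>0$ is shown in Lemma 4.2 of Ref.~\cite{Bai}. With $h=D^2\psi-\psi$, Eq.~(\ref{sol}) and its derivative read
\[
r^2h=(2p-\mu-\psi^2)\psi,\qquad rh'+4h=\left[(\mu+3\psi^2)p-2\right]\psi .
\]
Wherever $r^2h=0$, the last expression equals $2(p^2-1+p\psi^2)\psi>0$. Thus $h(0)>0$ and $h$ has no first zero. Finally, $D^2(\psi^2)=2(D\psi)^2+2\psi D^2\psi>0$. $\square$

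\subsection{Stability of stationary solutions}

We add to $\psi_j$ the perturbation $\varepsilon_j=u_j(r)e^{iL\varphi-i\omega t}+v_j^*(r)e^{-iL\varphi+i\omega^*t}$. Linearization gives
\begin{equation}\label{BdG}
\sigma\mathcal H_LU=\omega U,\qquad U=(u_1,v_1,u_2,v_2),
\end{equation}
where $\sigma$ is $+1$ on the $u$ components and $-1$ on the $v$ components, and
\begin{align}
\langle U,\mathcal H_LU\rangle&=\sum_j\left[\langle u_j,(H_{m_j+L}-P_j-\mu_j)u_j\rangle+\langle v_j,(H_{m_j-L}-P_j-\mu_j)v_j\rangle\right]-W[U],\nonumber\\
W[U]&=\int\left(|d_1|^2+|d_2|^2+2B\,\mathrm{Re}\,d_1^*d_2\right),\qquad d_j=\psi_j(u_j+v_j).\label{form}
\end{align}
For a single component we write $\tau=\mathrm{diag}(1,-1)$ in place of $\sigma$. The spectrum is discrete. As in Ref.~\cite{YZL}, a pair is called \emph{linearly stable} if all $\omega$ are real. The exchange $u\leftrightarrow v$ reverses $L$ and $\omega$, so we take $L\ge0$.

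The analysis rests on the Krein signature \cite{Skryabin,Kollar}, that is, the sign of $\langle U,\sigma U\rangle$. A nonzero vector is \emph{neutral} if $\langle U,\sigma U\rangle=0$. A neutral eigenvector also has $\langle U,\mathcal H_LU\rangle=0$. An eigenvector with nonreal $\omega$ is neutral and is $\sigma$-orthogonal to all eigenvectors with real frequencies.

No instability occurs for $L=0$. Indeed, $\sigma$-orthogonality to the phase modes $u_j=-v_j=f_j$ means $u_j+v_j\perp f_j$, and
\begin{equation}\label{L0}
2\langle U,\mathcal H_0U\rangle=\langle u+v,\mathcal L_+(u+v)\rangle+\langle u-v,\mathcal L_-(u-v)\rangle .
\end{equation}
By (\ref{Lpm}) this vanishes only for phase modes, which have $\omega=0$.

For $L=1$, the oscillation of the center of mass gives two exact eigenvectors $K_\pm$ (Kohn modes) with $\omega=\pm2$:
\begin{equation}\label{Kohn}
u_j=-\psi_j'+m_j\psi_j/r\pm r\psi_j,\qquad v_j=-\psi_j'-m_j\psi_j/r\mp r\psi_j .
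\end{equation}
This is checked by differentiating (\ref{stat}). They satisfy $\langle K_\pm,\sigma K_\pm\rangle=\pm4(N_1+N_2)$.

Near the linear limit we put $N_j=2\pi\epsilon n_j$, with $n_1>0$ and $n_2\ge0$. Then $\mathcal H_L=\mathcal H_L^0-\epsilon\mathcal Q+O(\epsilon^2)$ in operator norm, uniformly in $L$, where
\begin{equation}\label{Q}
\langle U,\mathcal QU\rangle=\sum_j\int(P_j^0-\bar P_j^0)(|u_j|^2+|v_j|^2)+W^0[U],\qquad \bar P_j^0=\int P_j^0R_{m_j}^2 .
\end{equation}
Here $P_j^0$, $W^0$ and, below, $K_\pm^0$ are evaluated with $\psi_j=\sqrt{2\pi n_j}R_{m_j}$. The eigenmodes of $\sigma\mathcal H_L^0$ have $\omega=2\nu$ and a single nonzero component:
\begin{equation}\label{modes}
\begin{aligned}
u_j&=R_{n,m_j+L}, &\nu&=2n+|m_j+L|-|m_j|,\\
v_j&=R_{n,m_j-L}, &\nu&=|m_j|-|m_j-L|-2n .
\end{aligned}
\end{equation}
The modes with given $L\ge1$ and $\nu$ span a \emph{block}, on which $\mathcal Q$ defines a real symmetric matrix $Q$ of size at most four. A block is \emph{mixed} if it contains both $u$ and $v$ modes. There are finitely many mixed blocks, and only they contain neutral vectors. For $m_1,m_2\ge0$ they are those with $\nu=L\le\max m_j$, and all their modes have $n=0$.

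\medskip\noindent\textbf{Lemma 2.} \emph{(a) If Eq.~(\ref{BdG}) has no neutral eigenvector with $L\ge1$ at a point of the soliton limit, all nearby pairs are linearly stable.}

\emph{(b) Suppose that, for given $(B,n_1,n_2)$, no matrix $\sigma Q$ has a neutral eigenvector; for $L=1$ only vectors $\sigma$-orthogonal to $K_\pm^0$ need be excluded. Then there are $\epsilon_0>0$ and a neighborhood of $(B,n_1,n_2)$ in which the pair is linearly stable for $0<\epsilon<\epsilon_0$.}

\smallskip\noindent\emph{Proof.} Take a sequence of parameters tending to the limit in question, with neutral eigenvectors $U$ of unit $L^2$ norm and $L\ge1$. The equality $\langle U,\mathcal H_LU\rangle=0$ bounds $U$ in $\Sigma$. It also bounds $L$, because $H_l\ge2|l|$. Along a subsequence $L$ is fixed and $U$ converges in $L^2$ to a neutral vector $U_*$. Pairing (\ref{BdG}) with a test vector not orthogonal to $U_*$ shows that $\omega$ converges, so $U_*$ is an eigenvector of the limiting problem. This proves (a).

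In case (b), $U_*$ lies in a block. The projector $\Pi$ on this block commutes with $\sigma$ and $\mathcal H_L^0$, and therefore
\[
\epsilon^{-1}(2\nu-\omega)\,\Pi U=\sigma\Pi\mathcal QU+O(\epsilon).
\]
Hence $(2\nu-\omega)/\epsilon$ tends to some $\lambda$, and $\sigma QU_*=\lambda U_*$. If the frequencies are nonreal and $L=1$, then $\langle K_\pm,\sigma U\rangle=0$, which in the limit gives $\langle K^0_\pm,\sigma U_*\rangle=0$. This contradicts the hypothesis. $\square$

\medskip
By the same compactness argument, the absence of neutral eigenvectors in a block survives small changes of $(B,n_1,n_2)$. Conversely, a nonreal eigenvalue $\lambda$ of $\sigma Q$ gives an unstable frequency $\omega=2\nu-\epsilon\lambda+o(\epsilon)$, by perturbation theory for a semisimple eigenvalue \cite{Kato}.

In the soliton limit $\mathcal H_L$ splits into scalar operators acting on $u_2$ and $v_2$, and the operator
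\[
\mathcal S_L=\begin{pmatrix}H_L-\mu-2\psi^2&-\psi^2\\-\psi^2&H_L-\mu-2\psi^2\end{pmatrix}
\]
acting on $(u_1,v_1)$.

\medskip\noindent\textbf{Lemma 3.} \emph{$\mathcal S_L-\Omega L\tau>0$ for all $L\ge1$, $|\Omega|<2$ and $0<N_1<N_c$.}

\smallskip\noindent\emph{Proof.} By Lemma 1, $u=r^L(D+1)\psi$ and $v=r^L(D-1)\psi$ are positive. For $L=1$ they form the Kohn mode $K_+$. The identity $H_L(r^LF)=r^{L-1}H_1(rF)+2(L-1)r^LDF$ then gives
\[
(\mathcal S_L-2L\tau)(u,v)=(z,z),\qquad z=2(L-1)r^L(D^2-1)\psi\ge0 .
\]
For smooth $\xi,\eta$ with compact support in $(0,\infty)$, the form of $\mathcal S_L-2L\tau$ on $(\xi u,\eta v)$ therefore equals
\[
\int\left[u^2|\xi'|^2+v^2|\eta'|^2+\psi^2uv|\xi-\eta|^2+z\left(u|\xi|^2+v|\eta|^2\right)\right]\ge0 .
\]
By density $\mathcal S_L-2L\tau\ge0$, and exchanging the two entries gives $\mathcal S_L+2L\tau\ge0$. The operator in the lemma is a convex combination of these two with nonzero weights. A vector in its kernel is annihilated by both, hence by $\tau$, and so is zero. $\square$

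\subsection{Soliton-vortex pairs}

For the pair $(0,m)$ put $n_1=1$ and $n_2=\rho=N_2/N_1$. The block $\nu=L$ has the basis $u_1=R_L$, $u_2=R_{m+L}$, $v_2=R_{m-L}$, the last mode being absent for $L>m$. Equations (\ref{J}) and (\ref{Q}) give
\begin{equation}\label{Q0m}
\begin{aligned}
Q_{11}&=2^{1-L}-1+B\rho\,(J_{L,m}-2^{-m}), & Q_{12}&=B\sqrt{\rho\,2^{-m-L}J_{L,m}},\\
Q_{22}&=B2^{-m}(2^{-L}-1)+\rho\,(2J_{m,m+L}-J_{m,m}),\quad & Q_{13}&=B\sqrt{\rho\,2^{-m}J_{L,m-L}},\\
Q_{33}&=B2^{-m}(2^{L}-1)+\rho\,(2J_{m,m-L}-J_{m,m}), & Q_{23}&=\rho\sqrt{J_{m,m}J_{m+L,m-L}} .
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Let $m\ge1$, and let $B>0$ differ from the numbers}
\begin{equation}\label{exc}
2^{m-L}(2^L-2)/(2^L-1),\qquad 2\le L\le m .
\end{equation}
\emph{For every $N_1\in(0,N_c)$ outside a set with no accumulation point in $[0,N_c)$, the pair $(0,m)$ is linearly stable when $N_2$ is small enough.}

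\smallskip
The numbers (\ref{exc}) are at least $2/3$, so $B=1/2$ is covered for all $m$.

\smallskip\noindent\emph{Proof.} Set $N_2=0$, and let $\mathcal A_L$ be the part of $\sigma\mathcal H_L$ acting on $(u_1,v_1,u_2)$. The corresponding part of $\mathcal H_L$ is positive, by Lemma 3 and because $H_{m+L}>H_m$. Thus the eigenvalues of $\mathcal A_L$ are real and nonzero, and the signature of each eigenvector is the sign of its eigenvalue. The $v_2$ part has simple eigenvalues $\omega_{L,n}(N_1)$, analytic on $[0,N_c)$ and of negative signature. A neutral eigenvector therefore exists exactly when a positive $\omega_{L,n}$ is an eigenvalue of $\mathcal A_L$. On a compact range of $N_1$ only finitely many $\omega_{L,n}$ take positive values.

By the analytic Fredholm theorem \cite{Kato}, $\mathcal A_L-\omega_{L,n}$ is singular either on a set with no accumulation point in $[0,N_c)$ or everywhere. Suppose it is singular everywhere and $\omega_{L,n}$ is positive somewhere. Then $\omega_{L,n}$ never vanishes, so it is positive throughout, and neutral eigenvectors exist for arbitrarily small $N_1$. By the proof of Lemma 2, some $\sigma Q$ has a neutral eigenvector at $\rho=0$. There the matrix (\ref{Q0m}) is diagonal, so $-Q_{33}=Q_{22}$ or $-Q_{33}=Q_{11}$. The first equality is impossible for $B\neq0$, and the second gives (\ref{exc}). Lemma 2(a) completes the proof. $\square$

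\subsection{Vortex-vortex pairs}

\noindent\textbf{Theorem 2.} \emph{Let $m\ge1$, $m\neq2$. For every $B\neq0$ outside a finite set, the pairs $(\pm1,m)$ are linearly stable when $N_1$ and $N_2/N_1$ are small enough. For $(-1,1)$ only $B=1$ need be excluded. The pairs $(\pm1,2)$ are linearly stable in an open set of $(N_1,N_2)$ for every sufficiently small $B\neq0$.}

\smallskip\noindent\emph{Proof.} We apply Lemma 2(b) with $n_1=1$, $n_2=0$. Let $g_l=J_{1,l}=(l+1)2^{-l-1}$, so that $g_0=g_1>g_2>\cdots$. The components decouple. A mode with radial function $R$ contributes the diagonal entry $2q-1/2$ to $Q$ in the first component and $B(q-g_m)$ in the second, where $q=2\pi\int R_1^2R^2$. The only off-diagonal entry couples $R_2$ and $R_0$ in the first component, for $L=1$ and $\nu=m_1$, through the matrix
\[
\frac14\begin{pmatrix}1&\sqrt2\\ \sqrt2&2\end{pmatrix}.
\]
This yields the Kohn mode, with $\lambda=0$ and signature $m_1$, and a mode with $\lambda=-m_1/4$ and signature $-m_1$. Thus each $\sigma Q$ has a $\sigma$-orthogonal eigenbasis, and a neutral eigenvector requires two modes of opposite signature with the same $\lambda$.

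Within the second component this can happen only for $\nu=L\le m$. It requires $g_{m+L}+g_{m-L}=2g_m$, that is,
\[
m+1=L+\frac{2L}{2^L-1}.
\]
The right side is an integer only for $L=1$, and then $m=2$.

The eigenvalues of the first component do not depend on $B$, and those of the second are proportional to $B$. Two eigenvalues from different components thus coincide for at most one $B$, unless both vanish identically. We check this last possibility.

In the blocks $\nu=L\le m$ the second component has $\lambda=B(g_{m+L}-g_m)$ and $\lambda=B(g_m-g_{m-L})$. A zero occurs only for the $v_2$ mode at $m=L=1$. Its partner is then $K_+^0$, and the vectors in their span that are $\sigma$-orthogonal to $K_+^0$ are not neutral. This settles $m_1=1$.

For $m_1=-1$, Eq.~(\ref{modes}) shows that the remaining mixed blocks have $\nu=L-2$ and $L\le m+1$. Each has one mode of positive signature. Its eigenvalue is $1/4$ for $L=1$ and $2g_{L-1}-1/2$ otherwise, which vanishes only for $L=4$. For $L=4$ and $m=3$ the partner is $v_2=R_1$, with $q=1/2\neq g_3$. For $L=4$ and $m=l+4\ge4$ it is $v_2=R_{1,l}$, with
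\[
q=(l^2+l+2)\,2^{-l-3}>(l+5)\,2^{-l-5}=g_m .
\]
This proves the theorem for $m\neq2$. For $(-1,1)$ the eigenvalues to be compared are $1/4$ and $B/4$ for $L=1$, and $1/2$ and $0$ for $L=2$, so only $B=1$ is excluded.

For $m=2$ it remains to resolve the double eigenvalue $\lambda_0=-B/8$ in the block $\nu=L=1$. Take $n_2=\rho>0$ small. Ordered by components, the matrix is
\[
Q=\begin{pmatrix}Q'+O(\rho)&B\sqrt\rho\,\Gamma\\ B\sqrt\rho\,\Gamma^T&\lambda_0\tau+\rho A\end{pmatrix},\qquad
A=\frac18\begin{pmatrix}2&\sqrt6\\ \sqrt6&3\end{pmatrix},
\]
with $Q'$ and $\Gamma$ independent of $B$ and $\rho$. Putting $\lambda=\lambda_0+\rho\Lambda$ and eliminating the first component, we get
\[
\det\left[A-B^2\Gamma^T(Q'-\lambda_0\sigma)^{-1}\Gamma-\Lambda\tau+O(\rho)\right]=0 .
\]
Since $\sigma Q'$ is diagonalizable, the second term is $O(B)$ as $B\to0$. The matrix $\tau A$ has the distinct eigenvalues $0$ and $-1/8$. Hence, for small $B\ne0$ and then small $\rho$, all eigenvalues of $\sigma Q$ in this block are real and simple. An eigenvector $U$ of a simple real eigenvalue is not neutral, because $\sigma U$ is the corresponding left eigenvector. The other blocks remain free of neutral eigenvectors, and Lemma 2(b) applies. $\square$

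\section{Repulsive intercomponent interaction}
\label{sec4}

\subsection{Nonlinear stability of soliton-vortex pairs}

A pair is \emph{orbitally stable} if every solution of (\ref{GP}) that starts sufficiently close to it in $\Sigma$ exists for all times and stays arbitrarily close to it, up to a phase factor in each component. No symmetry is imposed on the perturbation. We use the energy method \cite{GSS} in a rotating frame. The trap itself does not rotate.

\medskip\noindent\textbf{Lemma 4.} \emph{Suppose that (\ref{Lpm}) holds and that, for some $|\Omega|<2$,}
\begin{equation}\label{pos}
\mathcal H_L-\Omega L\sigma>0\quad\text{for all }L\ge1 .
\end{equation}
\emph{Then all pairs with the same or nearby parameters and $N_1,N_2>0$ are linearly and orbitally stable.}

\smallskip\noindent\emph{Proof.} The pair is a critical point of the conserved functional $\mathcal F=E-\Omega L_z-\sum_j(\mu_j-\Omega m_j)N_j$. Expand $\varepsilon_j=\sum_Lc_{j,L}e^{iL\varphi}$, and let $U_L$ have the components $u_j=c_{j,L}$, $v_j=c_{j,-L}^*$. The quadratic part of $\mathcal F$ is
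\[
\mathcal F_2=\tfrac12\langle U_0,\mathcal H_0U_0\rangle+\sum_{L\ge1}\langle U_L,(\mathcal H_L-\Omega L\sigma)U_L\rangle .
\]
By (\ref{Lpm}), (\ref{L0}) and (\ref{pos}), it is strictly positive when $\varepsilon_j\perp f_j$. It differs from the form of $H+i\Omega\partial_\varphi\ge(1-|\Omega|/2)H$ by a form that is bounded on $L^2$, and hence compact on $\Sigma$. Therefore $\mathcal F_2\ge c\,d^2$ on this subspace, where $c>0$ and $d$ is the $\Sigma$ norm of $(\varepsilon_je^{im_j\varphi})$. This bound survives small changes of the parameters, and it excludes neutral eigenvectors with $L\ge1$.

Now consider a solution at a small initial distance $d_0$ from the pair. At each time choose the two phases so that $\langle f_j,\varepsilon_j\rangle$ is real. Conservation of $N_j$ gives $\langle f_j,\varepsilon_j\rangle=O(d_0+d^2)$. Conservation of $\mathcal F$ then gives $d^2\le C(d_0+d^3)$ as long as $d$ is small. By continuity $d=O(\sqrt{d_0})$ at all times, and the solution is global. $\square$

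\medskip\noindent\textbf{Theorem 3.} \emph{For every $m\ge1$, $B<0$ and $0<N_1<N_c$, the pair $(0,m)$ is linearly and orbitally stable when $N_2$ is small enough.}

\smallskip\noindent\emph{Proof.} We verify (\ref{pos}) at $N_2=0$. The idea is that the lowest level of a potential convex in $r^2$ is convex in the angular momentum \cite{BGM}. We prove the form needed here by an integration by parts familiar from rotating condensates \cite{AJR}. With $f=f_2$, put
\[
\Omega=2m\int\frac{f^2}{r^2},\qquad \Phi(r)=\int_0^r\left(\frac{2m}{s}-\Omega s\right)f^2(s)\,ds .
\]
The function $\Phi$ vanishes at $0$ and $\infty$, and it first increases and then decreases. Hence $\Phi>0$.

Use (\ref{W}) with $V=|B|\psi^2$ and $c=\Omega/2$. Then $(\Phi-f^2)'=2r(p-c)f^2$ has the sign of $w$. By Lemma 1, $Z$ is strictly convex in $r^2$, so $w\not\equiv0$. Since $\Phi-f^2$ vanishes at both ends, $w$ takes both signs, and so $Z$ changes sign at least twice. This forces $c<1$, because otherwise $Z$ would be decreasing. By convexity the signs of $Z$ are $+,-,+$. Thus $w$ is first negative and then positive, and we obtain
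\begin{equation}\label{Phi}
0<\Omega<2,\qquad 0<\Phi<f^2 .
\end{equation}

The $u_2$ and $v_2$ parts of (\ref{pos}) are the operators $T_\kappa=H_{m+\kappa}+|B|\psi^2-\mu_2-\Omega\kappa$ with $\kappa=\pm L$. For smooth $\eta$ with compact support in $(0,\infty)$,
\begin{align*}
\langle f\eta,T_\kappa f\eta\rangle&=2\pi\int_0^\infty\left[f^2\left(r|\eta'|^2+\frac{\kappa^2}{r}|\eta|^2\right)+\kappa\Phi'|\eta|^2\right]dr\\
&\ge2\pi\int_0^\infty(f^2-\Phi)\left(r|\eta'|^2+\frac{\kappa^2}{r}|\eta|^2\right)dr .
\end{align*}
Here we integrated the last term by parts and used $2|\kappa\eta\eta'|\le r|\eta'|^2+\kappa^2|\eta|^2/r$. In two dimensions such functions $f\eta$ are dense in the form domain of every $H_l$, including $l=0$. Fatou's lemma and (\ref{Phi}) thus give
\[
\langle\chi,T_\kappa\chi\rangle\ge\kappa^2\int\left(1-\frac{\Phi}{f^2}\right)\frac{|\chi|^2}{r^2}>0
\]
for all $\chi\neq0$. The remaining part of (\ref{pos}) is Lemma 3. $\square$

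\subsection{Critical number of atoms}

Near the linear limit the admissible size of the vortex component can be found exactly.

\medskip\noindent\textbf{Theorem 4.} \emph{Let $m\ge1$ and $-1\le B<0$, and define}
\begin{equation}\label{crit}
\rho_\mp=\left[\sqrt{(m+1)(a+1)}\pm\sqrt{m(a+2)}\right]^{-2},\qquad a=\frac{2^{1-m}}{(m+1)|B|}\binom{2m}{m},
\end{equation}
\emph{where $\rho_+=\infty$ is allowed. Fix $\rho=N_2/N_1>0$ and let $N_1$ be small enough. If $\rho<\rho_-$, the pair $(0,m)$ is linearly and orbitally stable. If $\rho_-<\rho<\rho_+$, it has an unstable mode with $L=1$.}

\smallskip
For $m=1$ the instability condition corresponds to that of Ref.~\cite{Skryabin}.

\smallskip\noindent\emph{Proof.} Put $\beta=2^{-m}|B|$, so that $J_{m,m}=\beta a(m+1)/2$. For $L=1$, Eq.~(\ref{Q0m}) becomes
\[
Q=\frac\beta2\begin{pmatrix}
-(m-1)\rho&-\sqrt{(m+1)\rho}&-2\sqrt{m\rho}\\
-\sqrt{(m+1)\rho}&1+am\rho&a\rho\sqrt{m(m+1)}\\
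-2\sqrt{m\rho}&a\rho\sqrt{m(m+1)}&a(m+1)\rho-2
\end{pmatrix}.
\]
It annihilates the Kohn vector $(1,\sqrt{(m+1)\rho},-\sqrt{m\rho})$. In units of $\beta/2$, the other two eigenvalues of $\sigma Q$ have the sum $3-(a+m-1)\rho$ and the product $(1+\rho)[2+a(m-1)\rho]$. They are therefore $\delta\pm\beta\sqrt\Delta/4$, where
\begin{align*}
\delta&=\tfrac14\beta\left[3-(a+m-1)\rho\right],\\
\Delta&=1-2\left[(2m+1)a+3m+1\right]\rho+(a-m+1)^2\rho^2=(1-\rho/\rho_-)(1-\rho/\rho_+).
\end{align*}
This proves the instability, with growth rate $\epsilon\beta\sqrt{-\Delta}/4+o(\epsilon)$.

Let now $\rho<\rho_-$. Equation (\ref{crit}) gives $1/\rho_->4(a+1)\sqrt{m(m+1)}$, and hence
\begin{equation}\label{bounds}
\rho<\tfrac14,\qquad \tfrac{11}{16}\beta<\delta\le\tfrac34\beta,\qquad \rho J_{m,m}<\tfrac3{16}\beta .
\end{equation}
Choose $\Omega=2-\epsilon\delta$. Then
\[
\mathcal H_L-\Omega L\sigma=(\mathcal H_L^0-2L\sigma)+\epsilon(\delta L\sigma-\mathcal Q)+O(\epsilon^2).
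\]
The first term equals $4n$ on the $u_j$ modes and $4n+4\max(L-m_j,0)$ on the $v_j$ modes. Since $\mathcal Q$ is bounded, (\ref{pos}) holds for small $\epsilon$ and all $L$ above a bound independent of $\epsilon$. For each of the remaining $L$ the first term is nonnegative, its kernel is the block $\nu=L$, and the rest of its spectrum is at least $4$. It thus suffices to show that the matrices $F^{(L)}=\delta L\sigma-Q$ on these blocks are positive definite.

At $\rho=0$ we have $F^{(1)}=(\beta/4)\,\mathrm{diag}(3,1,1)$. The determinant $\det F^{(1)}=\delta\beta^2\Delta/16$ does not vanish on $[0,\rho_-)$, so $F^{(1)}$ stays positive definite.

For $L\ge2$, Eqs.~(\ref{Q0m}) and (\ref{bounds}) and the inequalities following (\ref{J}) give
\[
F_{22}\ge\tfrac58\beta-\rho J_{m,m},\qquad F_{33}\ge\tfrac32\beta-\rho J_{m,m},\qquad |F_{23}|\le\rho J_{m,m}.
\]
The lower $2\times2$ submatrix is therefore at least $\beta\,\mathrm{diag}(1/4,1)$. Using $|B|\le1$, we also have
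\[
F_{11}\ge\tfrac12,\qquad F_{12}^2\le\tfrac18\beta\rho,\qquad F_{13}^2\le\tfrac12\beta\rho .
\]
The Schur complement of that submatrix is thus at least $F_{11}-4F_{12}^2/\beta-F_{13}^2/\beta\ge1/2-\rho>0$. For $L>m$ the same estimate holds without the third row and column. Lemma 4 completes the proof. $\square$

\medskip
At $B=-1/2$ the pair $(0,2)$ has the critical ratio $\rho_-=17-12\sqrt2\approx0.029$. The values for $(0,1)$ and $(0,3)$ are about $0.051$ and $0.018$. For large $m$, $\rho_-\sim|B|\sqrt{\pi m}\,2^{-m-3}$. Such narrow regions are easily missed in a numerical scan.

\subsection{Vortex-vortex pairs with opposite charges}

We turn to pairs in which both charges are high. If $|m_1|=|m_2|$, $N_1=N_2$ and $B=-1$, the mean fields $P_j^0$ cancel and the form (\ref{Q}) becomes a square:
\begin{equation}\label{square}
\langle U,\mathcal QU\rangle=2\pi n_1\int R_{m_1}^2\,|u_1+v_1-u_2-v_2|^2 .
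\end{equation}
This point is degenerate, but there are open stability regions next to it.

\medskip\noindent\textbf{Theorem 5.} \emph{Let $m\ge1$, and let $\rho\neq1$ be sufficiently close to $1$. The pair $(m,-m)$ is linearly stable for all $(B,N_2/N_1)$ in a neighborhood of $(-1,\rho)$ and all sufficiently small $N_1$.}

\smallskip\noindent\emph{Proof.} Put $k=m-|m-L|\le L$. By (\ref{modes}), the mixed blocks have $|\nu|\le k$ with $k-\nu$ even, and contain
\[
v_1=R_{(k-\nu)/2,\,m-L},\qquad u_2=R_{(k+\nu)/2,\,m-L}.
\]
They contain in addition $u_1=R_{m+L}$ if $\nu=L$, and $v_2=R_{m+L}$ if $\nu=-L$; both cases require $L\le m$.

First let $\nu\neq0$, $B=-1$ and $n_1=n_2$. The form (\ref{square}) vanishes on a neutral eigenvector, which thus gives a linear relation between the radial functions of the block. For $0<|\nu|<L$ these are two distinct eigenfunctions of $H_{m-L}$, and there is no relation. For $|\nu|=L$ they are proportional to $1$, $r^{2L}$ and $L_L^{m-L}(r^2)$, up to a common factor. All coefficients of a Laguerre polynomial are nonzero, so these functions are independent for $L\ge2$. For $L=1$ there is exactly one relation. It is given by the Kohn vector, which is not neutral. Hence the blocks with $\nu\ne0$ have no neutral eigenvectors at this point or near it.

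For $\nu=0$ both modes have the same radial function $R$. With $q=2\pi\int R_m^2R^2>0$, the diagonal entries of $Q$ are $n_jq+(n_j+Bn_{j'})(q-J_{m,m})$, and the off-diagonal entry is $B\sqrt{n_1n_2}\,q$. The discriminant of the characteristic polynomial of $\sigma Q$ is
\begin{equation}\label{disc}
(n_1+n_2)^2\left[q+(1+B)(q-J_{m,m})\right]^2-4B^2n_1n_2q^2 .
\end{equation}
At $B=-1$ it equals $(n_1-n_2)^2q^2$. For $n_1\neq n_2$ the eigenvalues are thus real and simple, and Lemma 2(b) applies. $\square$

\medskip
The pair $(2,-2)$ is stable also at $B=-1/2$, for small and nearly equal $N_1$ and $N_2$. To see this, take $n_1=n_2=1$; by symmetry it suffices to consider $\nu\ge0$. The two blocks with $\nu=0$ have $q=1/4$ and $q=3/8$, and (\ref{disc}) is positive for both. The block $L=3$, $\nu=1$ has $Q=\mathrm{diag}(3/8,3/32)>0$. In the basis $(u_1,v_1,u_2)$, the blocks $\nu=L=1$ and $\nu=L=2$ have
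\[
Q=\frac1{32}\begin{pmatrix}9&4\sqrt6&\sqrt3\\4\sqrt6&12&0\\ \sqrt3&0&3\end{pmatrix},\qquad
Q=\frac1{128}\begin{pmatrix}21&8\sqrt6&\sqrt6\\8\sqrt6&24&8\\ \sqrt6&8&6\end{pmatrix}.
\]
Both matrices are positive semidefinite of rank two, so a neutral eigenvector would lie in the kernel. The kernels are spanned by $(\sqrt3,-\sqrt2,-1)$ and $(\sqrt6,-3,3)$, and neither vector is neutral.

\subsection{Vortex-vortex pairs with equal charges}

For equal charges the form (\ref{square}) vanishes on all in-phase perturbations. Stability then requires the imbalance of the components to be matched to the coupling.

\medskip\noindent\textbf{Theorem 6.} \emph{Let $m\ge1$, let $\rho\neq1$ be sufficiently close to $1$, and put $B_\rho=-(\rho+\rho^{-1})/2$. The pair $(m,m)$ is linearly stable for all $(B,N_2/N_1)$ in a neighborhood of $(B_\rho,\rho)$ and all sufficiently small $N_1$.}

\smallskip\noindent\emph{Proof.} The mixed blocks have $\nu=L\le m$. Write $U=(\sqrt{n_1}\,x,\sqrt{n_2}\,y)$, where $x,y\in\mathbb C^2$ hold the coefficients of $R_{m+L}$ and $R_{m-L}$. Let $J_\pm=J_{m,m\pm L}$ and $J_0=\sqrt{J_{m,m}J_{m+L,m-L}}$, and put
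\[
S=\begin{pmatrix}J_+&J_0\\J_0&J_-\end{pmatrix},\qquad
A=\begin{pmatrix}2J_+-J_{m,m}&J_0\\J_0&2J_--J_{m,m}\end{pmatrix}.
\]
The matrix $S$ is the Gram matrix of $\sqrt{2\pi}R_mR_{m\pm L}$, so $S>0$. The equation $\sigma QU=\lambda U$ reads
\[
\lambda\tau x=(n_1+Bn_2)Ax-Bn_2S(x-y),\qquad \lambda\tau y=(n_2+Bn_1)Ay+Bn_1S(x-y).
\]
Take $n_1=1$, $n_2=\rho$ and $B=B_\rho$. With $\kappa=(1-\rho^2)/2$, $b=(1+\rho^2)/2$ and $t=x-y$, these equations are equivalent to
\begin{equation}\label{slow}
\lambda\tau x=\kappa Ax+bSt,\qquad \lambda\tau(x+\rho y)=\kappa At .
\end{equation}

Suppose that normalized neutral eigenvectors exist along a sequence $\rho\to1$ with $\rho\neq1$, and pass to a convergent subsequence. The form (\ref{square}) vanishes on the limit, so $x$ and $y$ tend to the same $x_*\neq0$, and $x_*^\dagger\tau x_*=0$. The second equation (\ref{slow}) gives $\lambda=o(\kappa)$. The first then gives $t/\kappa\to-S^{-1}Ax_*$. Dividing the second by $\kappa^2$, we see that $\lambda/\kappa^2$ tends to a limit $\Lambda$ with
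\[
2\Lambda\tau x_*=-AS^{-1}Ax_* .
\]
Multiplying by $x_*^\dagger$ yields $Ax_*=0$. Both entries of $x_*$ have the same modulus, so the diagonal entries of $A$ are equal, that is, $J_+=J_-$.

We show that this is impossible. The equality means $\binom{2m+L}{m}=4^L\binom{2m-L}{m}$. A prime power dividing $\binom{n}{k}$ does not exceed $n$, so $4^L\le2m+L$. For $L\ge2$ this implies $L^2<2(m-L)$. On the other hand,
\[
\frac{J_+}{J_-}=\frac{2m+L}{2m+2L}\prod_{i=1}^{L-1}\left(1+\frac{3i^2}{4(m^2-i^2)}\right).
\]
For $L=1$ this is less than one. For $L\ge2$ its logarithm is at most
\[
-\frac{L}{2(m+L)}+\frac{L^3}{4(m^2-L^2)}<0 .
\]
Thus $J_+\neq J_-$. There are therefore no neutral eigenvectors for $\rho\ne1$ close to $1$, and Lemma 2(b) applies. $\square$

\section{Conclusions}
\label{sec5}

We have shown that stability places no upper bound on the topological charges of 2D vector states in a trapped self-attractive binary BEC. The pairs $(0,m)$ and $(\pm1,m)$ have regions of linear stability for both signs of the intercomponent interaction. The pairs $(m,-m)$ have them on both sides of $B=-1$. The pairs $(m,m)$ have them for $B$ slightly below $-1$, just outside the range $|B|\le1$ considered in Ref.~\cite{YZL}. At the couplings used in that work, $(0,2)$ and $(-1,1)$ can be stable for $B=\pm1/2$, and $(-2,2)$ for $B=-1/2$.

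For repelling components, soliton-vortex pairs of any charge with a weak vortex are nonlinearly stable along the whole soliton branch. For $-1\le B<0$ and near the linear limit, Eq.~(\ref{crit}) gives the exact critical ratio of atom numbers.

The results for vortex-vortex pairs and for attracting components concern linear stability only. We have not estimated how far the stability regions extend from the linear and soliton limits, and the pairs with $2\le|m_1|<|m_2|$ are not covered.

\end{document}
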